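\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ass}{General Assumptions}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\Rn}{\mathbf{R}^n}
\newcommand{\Om}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\setm}{\setminus}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
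\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}

\title{The set of exponents for which a boundary point\\ is regular for nonlocal nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small
{\bf Abstract}.
To a boundary point of a bounded open set in $\Rn$ we associate the set of all pairs $(s,p)$, $0<s\le 1<p<\infty$, for which the point is regular for equations of $s$-fractional $p$-Laplacian type. Bj\"orn, Bj\"orn and Kim determined when regularity for one pair implies regularity for another. We determine exactly which sets of pairs occur. Each consists of the region on one side of a threshold curve and a one-sided $G_\delta$ subset of the curve, subject to explicit monotonicity conditions. If the boundary is smooth away from the point, then the sets that occur are precisely the nonempty $G_\delta$ sets respecting the pairwise implications. The classification contains new implications, which involve infinitely many exponents. For example, along a hyperbola $sp=\theta<n$ a point can be regular exactly for the irrational $p$, but never exactly for the rational $p$.
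}

\medskip

\noindent{\small\emph{Key words and phrases}:
Bessel capacity, boundary regularity, Cantor set, fractional $p$-Laplacian, $G_\delta$ set, thinness, Wiener criterion, Wolff energy.}

\medskip

\noindent{\small\emph{Mathematics Subject Classification} (2020):
Primary: 31C45. Secondary: 31C15, 31C40, 35R11.}

\section{Introduction}

This paper concerns the Dirichlet problem, in a bounded open set $\Om\subset\Rn$, for the equations
\begin{equation}\label{eq-L}
\mathrm{p.v.}\int_{\Rn}|u(x)-u(y)|^{p-2}(u(x)-u(y))k(x,y)\,dy=0,
\end{equation}
where $0<s<1<p<\infty$ and the symmetric measurable kernel $k$ is comparable to $|x-y|^{-n-sp}$. The value $s=1$ stands for the local equation $\Delta_pu=0$, so the exponents $(s,p)$ range over
\[
P:=(0,1]\times(1,\infty).
\]
A point $x_0\in\bdy\Om$ is \emph{regular for $(s,p)$} if solutions with continuous Dirichlet data attain these data continuously at $x_0$, see \cite[Definition~2.6 and Section~8]{BBK}. By the Wiener criterion (Theorem~\ref{thm-Wiener} below), the choice of kernel is irrelevant. Our object is the set
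\[
\RR(\Om,x_0):=\{(s,p)\in P: x_0\text{ is regular for }(s,p)\}.
\]

Let us say that $(s_1,p_1)$ \emph{forces} $(s_2,p_2)$ if every set $\RR(\Om,x_0)$ containing the first pair also contains the second. This relation was recently determined by Bj\"orn--Bj\"orn--Kim~\cite{BBK}, who built on the comparison of fine topologies by Adams--Hedberg~\cite[Theorem~B]{AH84}. After rearranging their conditions, the result reads as follows.

\begin{thm}\label{thm-BBK}
\textup{(\cite[Theorem~1.2]{BBK})}
Let $(s_1,p_1)$ and $(s_2,p_2)$ be distinct pairs in $P$ and put $d_j=n-s_jp_j$. Then $(s_1,p_1)$ forces $(s_2,p_2)$ exactly in the following cases:
\begin{enumerate}
\item $d_2<0$,
\item $d_1=d_2=0$ and $p_2<p_1$,
\item $0\le d_2<d_1$ and $d_2/(p_2-1)\le d_1/(p_1-1)$.
\end{enumerate}
\end{thm}

Many pairs are incomparable, and Theorem~\ref{thm-BBK} leaves open how regularity can be distributed among them. We settle this by finding all the sets $\RR(\Om,x_0)$.

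A set $U\subset(1,\infty)$ is \emph{left-open} if it is a union of intervals of the form $(a,b]$. A countable intersection of left-open sets is a \emph{left $G_\delta$ set}. Every $G_\delta$ set is a left $G_\delta$ set, but not conversely.

\begin{deff}\label{def-adm}
Let $\phi:(1,\infty)\to[0,n]$ and $A\subset(1,\infty)$, and write $\psi(p)=\phi(p)/(p-1)$. The pair $(\phi,A)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\phi$ is nondecreasing and $\psi$ is nonincreasing,
\item[(A2)] whenever $p\in A$, $1<p'<p$ and $\psi(p')=\psi(p)$, also $p'\in A$,
\item[(A3)] $A$ is a left $G_\delta$ set.
\end{itemize}
We put
\[
R(\phi,A):=\{(s,p)\in P: n-sp<\phi(p)\}\cup\{(s,p)\in P: n-sp=\phi(p)\text{ and }p\in A\}.
\]
\end{deff}

The following is our main result.

\begin{thm}\label{thm-main}
Let $R\subset P$. There are a bounded open set $\Om\subset\Rn$ and a point $x_0\in\bdy\Om$ with $\RR(\Om,x_0)=R$ if and only if $R=R(\phi,A)$ for an admissible pair $(\phi,A)$.
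\end{thm}

The one-sidedness in (A3) is caused by other irregular points accumulating at $x_0$. Without such points the answer is even simpler.

\begin{thm}\label{thm-smooth}
For $R\subset P$ the following are equivalent:
\begin{enumerate}
\item\label{s-a} $R=\RR(\Om,x_0)$ for some bounded open set $\Om$ and $x_0\in\bdy\Om$, such that $\Om$ is of class $C^\infty$ near every point of $\bdy\Om\setm\{x_0\}$,
\item\label{s-b} $R=\RR(\Om,x_0)$ for some bounded open set $\Om$ and $x_0\in\bdy\Om$, such that every point of $\bdy\Om\setm\{x_0\}$ is regular for all $(s,p)\in P$,
\item\label{s-c} $R$ is a nonempty $G_\delta$ set which contains every pair forced by one of its elements,
\item\label{s-d} $R=R(\phi,A)$ for an admissible pair in which $A$ is a $G_\delta$ set.
\end{enumerate}
\end{thm}

For $n\ge2$, the sets $\Om$ constructed in both theorems are connected. As a first consequence we extend Theorem~\ref{thm-BBK}, which is the case of two singletons, to implications with several hypotheses and several alternative conclusions.

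\begin{cor}\label{cor-many}
Let $P_1,P_2\subset P$ be nonempty, and assume that $P_1$ is finite or $P_2$ is countable. There is a boundary point which is regular for all pairs in $P_1$ and irregular for all pairs in $P_2$ if and only if no pair in $P_1$ forces a pair in $P_2$. The open set can then be chosen to be smooth away from this point.
\end{cor}

In particular, one open set disproves simultaneously all the false implications starting from a given pair. The cardinality assumption cannot be dropped: no pair on a hyperbola $sp=\theta<n$ forces another pair on it, and yet the following holds.

\begin{cor}\label{cor-hyp}
Let $0<\theta<n$ and $I=(\max\{1,\theta\},\infty)$. The sets
\begin{equation}\label{eq-trace}
\{p\in I: x_0\text{ is regular for }(\theta/p,p)\},
\end{equation}
with $\Om$ and $x_0\in\bdy\Om$ arbitrary, are exactly the left $G_\delta$ subsets of $I$. If such a set is dense in $I$, then it contains a dense $G_\delta$ subset of $I$.
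\end{cor}

Thus regularity for all rational $p\in I$ implies regularity for uncountably many irrational $p\in I$, although it does not imply regularity for any particular one.

We next describe the background. For the $p$-Laplacian, the Wiener criterion is due to Maz'ya~\cite{Mazya} (sufficiency) and, for all $p$, Kilpel\"ainen--Mal\'y~\cite{KM} (necessity). For \eqref{eq-L} it was proved by Kim--Lee--Lee~\cite{KLL23},~\cite{KLL25}, and for the fractional Laplacian also by Bj\"orn~\cite{JB}. Its reformulation with Bessel capacities, on which we rely, comes from~\cite{BBK}. The null sets of two Bessel capacities were compared by Adams--Meyers~\cite{AM73}, and two notions of thinness by Adams--Hedberg~\cite{AH84}. Recently, Kim--Lee--Weidner~\cite{KLW} obtained the analogue of Theorem~\ref{thm-BBK} for the capacity density condition. These comparisons treat two pairs of exponents at a time, and we know of no earlier description of the whole set $\RR(\Om,x_0)$.

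Our main tool is Wolff's inequality from Hedberg--Wolff~\cite{HW}. Condition (A3) comes from a one-sided semicontinuity of capacity in the exponents. A linear relative of this property, the left-continuity of Riesz capacity, was proved by Clark--Laugesen~\cite{CL}. The counterexamples in \cite{AH84} and \cite{BBK} put either copies of a fixed compact set or small balls into dyadic annuli. We combine these two ideas by using long runs of small Cantor sets. The main task is to choose infinitely many such runs so that the Wiener sum diverges at all the prescribed exponents and converges at each of the uncountably many others.

The outline is as follows. Section~\ref{sect-cap} collects the results we quote and gives the basic energy estimates. The necessity and sufficiency parts of Theorem~\ref{thm-main} are proved in Sections~\ref{sect-nec} and~\ref{sect-suff}, respectively, and Theorem~\ref{thm-smooth} in Section~\ref{sect-smooth}. In Section~\ref{sect-cor} we deduce the corollaries, recover Theorem~\ref{thm-BBK} (which is not used in the proofs) and comment on the conditions (A1)--(A3).

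\section{Capacities, Wolff energies and the Wiener criterion}\label{sect-cap}

\begin{ass}
The dimension $n\ge1$ is fixed and $X:=[0,n)\times(1,\infty)$. To $z=(d,p)\in X$ we always associate the numbers
\[
s=\frac{n-d}{p},\qquad q=\frac1{p-1}\qquad\text{and}\qquad \ga=dq.
\]
Likewise $d',p',q',\ga'$ belong to $z'$, and so on; a prime never denotes a conjugate exponent. Constants implicit in $\lesssim$ and $\simeq$ depend only on $n$ and on the points of $X$ involved.
\end{ass}

The pairs $(s,p)\in P$ with $sp\le n$ are identified with the points of $X_1:=\{z\in X:d\ge n-p\}$. It is convenient to work in all of $X$, that is, to allow $s>1$. Balls $B(x,r)$ are open.

Let $G_s$ be the Bessel kernel. The \emph{Bessel capacity}
\[
C_z(E)=\inf\{\|f\|_{L^p(\Rn)}^p: f\ge0\text{ and }G_s*f\ge1\text{ on }E\}
\]
is monotone, countably subadditive and translation invariant. A set $E$ is \emph{$z$-thick} at $x$ if
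\begin{equation}\label{eq-thick}
\sum_{j=1}^\infty\bigl(2^{jd}C_z(E\cap B(x,2^{-j}))\bigr)^q=\infty,
\end{equation}
and \emph{$z$-thin} at $x$ otherwise. By monotonicity, \eqref{eq-thick} is equivalent to the divergence of the usual Wiener integral. We write
\[
\TT(E,x)=\{z\in X: E\text{ is $z$-thick at }x\}.
\]
The equations enter only through the following result.

\begin{thm}\label{thm-Wiener}
\textup{(Wiener criterion)}
Let $\Om$ be bounded and open, $x_0\in\bdy\Om$ and $(s,p)\in P$. If $sp>n$, then $x_0$ is regular for $(s,p)$. If $sp\le n$, then $x_0$ is regular for $(s,p)$ if and only if $(n-sp,p)\in\TT(\Rn\setm\Om,x_0)$.
\end{thm}

For $s<1$ this is \cite[Theorem~1.1]{KLL23} and \cite[Remark~1.5]{KLL25}, combined with \cite[Theorem~1.4 and Remark~3.14]{BBK}. For $s=1$ see \cite{Mazya}, \cite{KM} and Mal\'y--Ziemer~\cite[Theorem~2.49]{MZ}. Both cases are summarized in \cite[Section~8]{BBK}.

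For a Borel set $E$, let $\MM(E)$ be the set of Borel probability measures whose support is a compact subset of $E$. For $t\ge0$, let $\MM_t(E)$ be the convex set of those $\mu\in\MM(E)$ for which $\sup_{x,r}r^{-t}\mu(B(x,r))<\infty$. Define
\[
\EE_z(\mu)=\sum_{k=0}^\infty2^{k\ga}\int\mu(B(x,2^{-k}))^q\,d\mu(x)
\quad\text{and}\quad
w_z(E)=\sup_{\mu\in\MM(E)}\frac1{\EE_z(\mu)},
\]
with $\sup\emptyset=0$. Wolff's inequality (\cite{HW}, or Adams--Hedberg~\cite[Section~4.5]{AH}) states that
\begin{equation}\label{eq-Wolff}
\|G_s*\mu\|_{L^{1+q}(\Rn)}^{1+q}\simeq\EE_z(\mu).
\end{equation}
By the dual definition of capacity \cite[Theorem~2.2.7]{AH} and the capacitability of Borel sets \cite[Section~2.3]{AH}, we have $C_z(E)^{1/p}=\sup_{\mu\in\MM(E)}\|G_s*\mu\|_{L^{1+q}}^{-1}$. Since $pq=1+q$, it follows that
\begin{equation}\label{eq-w}
w_z(E)\simeq C_z(E)^q\quad\text{for all Borel sets }E.
\end{equation}
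In particular, points have zero capacity.

Suppose that $E$ lies in a ball of radius $\frac12$ and $\mu\in\MM(E)$. Then $\mu(B(x,1))=1$ on $\supp\mu$, so $\EE_z(\mu)\ge1$ and $w_z(E)\le1$. For an integer $m\ge1$, the image of $\mu$ under $x\mapsto2^{-m}x$ has energy $\sum_{k=0}^{m-1}2^{k\ga}+2^{m\ga}\EE_z(\mu)$. Hence, for such $E$,
\begin{equation}\label{eq-scale}
w_z(2^{-m}E)\simeq2^{-m\ga}w_z(E)\ \text{ if }d>0,
\qquad
\frac1{w_z(2^{-m}E)}=m+\frac1{w_z(E)}\ \text{ if }d=0.
\end{equation}

The next two lemmas are versions of the inequalities of Adams--Meyers~\cite{AM73}, see also \cite[Section~5.5]{AH}. We give proofs, since we need the explicit constant in Lemma~\ref{lem-comp}\ref{c-c}.

\begin{lem}\label{lem-trunc}
If $\mu\in\MM(E)$ and $\EE_z(\mu)<\infty$, then there is $\nu\in\MM_d(E)$ such that
\[
\EE_{z'}(\nu)\le2^{q'}(2\EE_z(\mu))^{q'/q}\quad\text{whenever }d'\le d\text{ and }p'\le p.
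\]
In particular, if $\MM_d(E)=\emptyset$, then $C_z(E)=0$.
\end{lem}

\begin{proof}
The function $W(x)=\sum_{k\ge0}(2^{kd}\mu(B(x,2^{-k})))^q$ is lower semicontinuous and $\int W\,d\mu=\EE_z(\mu)$. Thus $K=\{x\in\supp\mu:W(x)\le2\EE_z(\mu)\}$ is compact and $\mu(K)\ge\frac12$. Let $\nu=\mu|_K/\mu(K)\le2\mu$. For $x\in K$ we get, using $d'\le d$ and $q'\ge q$, that
\[
\sum_{k=0}^\infty\bigl(2^{kd'}\nu(B(x,2^{-k}))\bigr)^{q'}\le2^{q'}W(x)^{q'/q}\le2^{q'}(2\EE_z(\mu))^{q'/q}.
\]
Integration with respect to $\nu$ gives the estimate. With $z'=z$, the same inequality shows that $r^{-d}\nu(B(x,r))$ is bounded for $x\in K$ and $r>0$. A ball meeting $K$ lies in a ball of twice the radius centred in $K$, so $\nu\in\MM_d(E)$. The last claim follows from \eqref{eq-w}.
\end{proof}

\begin{lem}\label{lem-comp}
Let $z,z'\in X$, and let $E$ be a Borel subset of a ball of radius $\frac12$ with $w_z(E)>0$.
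\begin{enumerate}
\item\label{c-a} If $p'\le p$ and $\ga'=\ga$, then $w_{z'}(E)\ge w_z(E)$.
\item\label{c-b} If $p'\ge p$ and $d'<d$, then
\[
w_{z'}(E)\gtrsim\begin{cases}w_z(E)^{\ga'/\ga},&\text{if }d'>0,\\ (1-\log w_z(E))^{-1},&\text{if }d'=0.\end{cases}
\]
\item\label{c-c} If $p'\le p$ and $d'\le d$, then $w_{z'}(E)\ge2^{-q'}\bigl(\frac12w_z(E)\bigr)^{q'/q}$.
\end{enumerate}
\end{lem}

\begin{proof}
In \ref{c-a} we have $q'\ge q$, and so $\EE_{z'}(\mu)\le\EE_z(\mu)$ for probability measures $\mu$. Part \ref{c-c} follows from Lemma~\ref{lem-trunc}.

For \ref{c-b}, note that $\ga>0$. Let $\mu\in\MM(E)$ have finite energy $\EE_z(\mu)=2^{m\ga}$, where $m\ge0$ is real. Since $q'\le q$, Jensen's inequality yields
\[
\int\mu(B(x,2^{-k}))^{q'}\,d\mu\le\biggl(\int\mu(B(x,2^{-k}))^{q}\,d\mu\biggr)^{q'/q}\le\min\{1,2^{(m-k)dq'}\}.
\]
Therefore
\[
\EE_{z'}(\mu)\le\sum_{0\le k\le m}2^{k\ga'}+2^{m\ga'}\sum_{k>m}2^{-(k-m)(d-d')q'}
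\lesssim\begin{cases}2^{m\ga'},&\text{if }d'>0,\\ 1+m,&\text{if }d'=0.\end{cases}
\]
Taking the infimum over $\mu$ proves \ref{c-b}.
\end{proof}

For $d=0$ we shall twice use the elementary fact that
\begin{equation}\label{eq-Olivier}
a_1\ge a_2\ge\dots\ge0\ \text{ and }\ \limsup_{j\to\infty}ja_j>0
\quad\Longrightarrow\quad\sum_{j=1}^\infty a_j=\infty.
\end{equation}

\section{Necessity in Theorem~\ref{thm-main}}\label{sect-nec}

\emph{The notation from the beginning of Section~\ref{sect-cap} is used in the rest of the paper.}

\medskip

For $z,z'\in X$ we write $z'\preceq z$ if
\begin{equation}\label{eq-order}
(p'\le p\text{ and }\ga'\le\ga)\quad\text{or}\quad(p'>p\text{ and }d'<d).
\end{equation}
Equivalently, $\ga'\le\ga$ and $(d',p')\le(d,p)$ in the lexicographic order. Thus $\preceq$ is a partial order. For distinct points, $z_2\preceq z_1$ means that (b) or (c) in Theorem~\ref{thm-BBK} holds. A set $\TT\subset X$ is \emph{hereditary} if $z'\preceq z\in\TT$ implies that $z'\in\TT$. In analogy with Definition~\ref{def-adm}, let
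\[
X(\phi,A)=\{z\in X:d<\phi(p)\}\cup\{z\in X:d=\phi(p)\text{ and }p\in A\}.
\]

If $\phi$ satisfies (A1), then
\begin{equation}\label{eq-phi-cont}
\frac{p'-1}{p-1}\phi(p)\le\phi(p')\le\phi(p)\quad\text{for }1<p'<p.
\end{equation}
Hence $\phi$ and $\psi$ are continuous, and either $\phi\equiv0$ or $\phi>0$ everywhere. The set
\[
J:=\{p:\phi(p)<n\}
\]
is an open, possibly empty, initial segment of $(1,\infty)$.

\begin{lem}\label{lem-hered}
Every hereditary set $\TT\subset X$ equals $X(\phi,A)$ for some $\phi$ and $A\subset J$ satisfying \textup{(A1)} and \textup{(A2)}.
\end{lem}

\begin{proof}
Let $\phi(p)=\sup\{d:(d,p)\in\TT\}$ and $A=\{p:(\phi(p),p)\in\TT\}$. The first alternative in \eqref{eq-order}, with $p'=p$, shows that $\TT=X(\phi,A)$. The second one shows that $\phi$ is nondecreasing. If $z\in\TT$ and $p'<p$, then $(\ga(p'-1),p')\in\TT$ by the first alternative. This gives both $\psi(p')\ge\psi(p)$ and (A2).
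\end{proof}

Together with Theorem~\ref{thm-Wiener}, the following result proves the necessity part of Theorem~\ref{thm-main}.

\begin{prop}\label{prop-nec}
Let $E\subset\Rn$ be a Borel set and $x_0\in\Rn$. Then $\TT(E,x_0)$ is hereditary and equals $X(\phi,A)$ for an admissible pair $(\phi,A)$.
\end{prop}

\begin{proof}
Let $E_j=E\cap B(x_0,2^{-j})$ and
\[
\Sigma(z)=\sum_{j=1}^\infty2^{j\ga}w_z(E_j).
\]
By \eqref{eq-w}, $\TT:=\TT(E,x_0)=\{z:\Sigma(z)=\infty\}$. Let $z\in\TT$.

If $p'\le p$ and $\ga'=\ga$, then $z'\in\TT$ by Lemma~\ref{lem-comp}\ref{c-a}. Next assume that $p'\ge p$ and $d'<d$, so that $\ga'<\ga$. If $d'>0$, then Lemma~\ref{lem-comp}\ref{c-b} gives
\[
\Sigma(z')\gtrsim\sum_{j=1}^\infty\bigl(2^{j\ga}w_z(E_j)\bigr)^{\ga'/\ga}\ge\Sigma(z)^{\ga'/\ga}=\infty.
\]
If $d'=0$, we use that $w_z(E_j)\ge2^{-2j\ga}$ for infinitely many $j$, because $\Sigma(z)=\infty$ and $\ga>0$. For these $j$ we have $w_{z'}(E_j)\gtrsim1/j$ by Lemma~\ref{lem-comp}\ref{c-b}, and so $\Sigma(z')=\infty$ by \eqref{eq-Olivier}. The remaining case $p'\le p$, $\ga'<\ga$ follows from the previous two, by passing through the point $(\ga(p'-1),p')$. Thus $\TT$ is hereditary.

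Let $\phi$ and $A\subset J$ be given by Lemma~\ref{lem-hered}. It remains to verify (A3). Put $g(p)=\Sigma(\phi(p),p)$ for $p\in J$, so that $A=\{p\in J:g(p)=\infty\}$. Let $p\in A$ and $z=(\phi(p),p)$. For $p'<p$, the point $z'=(\phi(p'),p')$ has $d'\le d$, and $z'\to z$ as $p'\to p$. Lemma~\ref{lem-comp}\ref{c-c} and Fatou's lemma give
\[
\liminf_{p'\to p-}g(p')\ge\liminf_{p'\to p-}\sum_{j=1}^\infty2^{j\ga'-q'}\bigl(\tfrac12w_z(E_j)\bigr)^{q'/q}\ge2^{-q-1}\Sigma(z)=\infty.
\]
For $N=1,2,\dots$, let $U_N$ be the union of all intervals $(a,b]\subset J$ on which $g>N$. We have just shown that $A\subset U_N$. Since $g=\infty$ on $\bigcap_NU_N$, we conclude that $A=\bigcap_NU_N$.
\end{proof}

\section{Sufficiency in Theorem~\ref{thm-main}}\label{sect-suff}

We begin with three lemmas about the geometric ingredients.

Let $l_k>0$ satisfy $2l_{k+1}<l_k$, $k=0,1,\dots$\,. The associated \emph{Cantor set} $K$ is obtained from a closed cube of side $l_0$ by repeatedly replacing each cube of side $l_k$ by its $2^n$ corner cubes of side $l_{k+1}$. By \cite[Theorem~5.3.2]{AH}, which goes back to Ohtsuka~\cite{Oht} and Maz'ya--Havin~\cite{MH}, $C_z(K)>0$ if and only if
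\begin{equation}\label{eq-Cantor}
\sum_k2^{-knq}l_k^{-\ga}<\infty\ \text{ (when $d>0$)},
\qquad
\sum_k2^{-knq}\log\frac1{l_k}<\infty\ \text{ (when $d=0$)}.
\end{equation}

\begin{lem}\label{lem-Cantor}
For each $z_0\in X$ there is a Cantor set $K(z_0)\subset B(0,\frac18)$ such that
\[
w_z(K(z_0))>0\quad\Longleftrightarrow\quad d<d_0\ \text{ or }\ (d=d_0\text{ and }p\le p_0).
\]
\end{lem}

\begin{proof}
For large $k$, let
\[
l_k=\begin{cases}\bigl(2^{-kn}(k\log^2k)^{p_0-1}\bigr)^{1/d_0},&\text{if }d_0>0,\\ \exp(-2^{knq_0}/k^2),&\text{if }d_0=0.\end{cases}
\]
Then $l_{k+1}/l_k$ tends to $2^{-n/d_0}<\frac12$ or to $0$, respectively. Choose the first terms so that $2l_{k+1}<l_k$ for all $k$, and multiply all $l_k$ by a small constant so that the initial cube fits into $B(0,\frac18)$. This does not affect \eqref{eq-Cantor}.

The series in \eqref{eq-Cantor} converges geometrically if $d<d_0$, and its terms tend to infinity if $d>d_0$. If $d=d_0$, then its terms are eventually comparable to $(k\log^2k)^{-q/q_0}$ when $d_0>0$, and to $2^{kn(q_0-q)}/k^2$ when $d_0=0$. In both cases it converges exactly when $q\ge q_0$.
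\end{proof}

We call a set \emph{simple} if it is a finite union of pairwise disjoint compact convex bodies with $C^\infty$ boundaries. The next lemma is needed only for Theorem~\ref{thm-smooth}.

\begin{lem}\label{lem-fat}
Let $K=K(z_0)$ or $K=\{0\}$, and let $Q\subset X$ be a compact set such that $w_z(K)=0$ for all $z\in Q$. For every $\eps>0$ there is a simple set $H$ such that $K\subset H\subset B(0,\frac18)$ and $w_z(H)\le\eps$ for all $z\in Q$.
\end{lem}

\begin{proof}
Enclose the cubes of the $i$th generation in slightly larger, disjoint, smooth convex bodies, or use small balls if $K=\{0\}$. This gives simple sets $H_i$ with $K\subset H_i\subset B(0,\frac18)$, which converge to $K$ in the Hausdorff metric. If none of them works, then there are $z_i\in Q$ and $\mu_i\in\MM(H_i)$ with $\EE_{z_i}(\mu_i)<1/\eps$. Along a subsequence, $z_i\to z\in Q$ and $\mu_i\to\mu\in\MM(K)$ weakly.

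Fix $k$, and let $\eta$ be continuous with $0\le\eta\le\chi_{B(0,2^{-k})}$. Then $\eta*\mu_i\to\eta*\mu$ uniformly, by equicontinuity, and thus
\[
\int(\eta*\mu)^q\,d\mu=\lim_{i\to\infty}\int(\eta*\mu_i)^{q_i}\,d\mu_i\le\liminf_{i\to\infty}\int\mu_i(B(x,2^{-k}))^{q_i}\,d\mu_i(x).
\]
Let $\eta$ increase to $\chi_{B(0,2^{-k})}$, multiply by $2^{k\ga}$ and sum over $k$. Fatou's lemma gives $\EE_z(\mu)\le1/\eps$, which contradicts $w_z(K)=0$.
\end{proof}

Let $B_j=B(0,2^{-j})$ and fix $e\in\Rn$ with $|e|=\frac34$. Given compact sets $H_j\subset B(0,\frac18)$, $j=1,2,\dots$, we form the compact set
\begin{equation}\label{eq-F}
F=\{0\}\cup\bigcup_{j=1}^\infty F_j,\quad\text{where }F_j=2^{-j}(e+H_j)\subset B_j\setm\overline{B}_{j+1}.
\end{equation}
The following is a discrete form of the Wiener criterion with annuli, cf.\ \cite[Proposition~5.1]{BBK}.

\begin{lem}\label{lem-place}
If $d>0$, then $F$ is $z$-thick at $0$ if and only if $\sum_{j}w_z(H_j)=\infty$.
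\end{lem}

\begin{proof}
Let $a_j=2^{jd}C_z(F_j)$. Then $a_j^q\simeq w_z(H_j)$, by \eqref{eq-w} and \eqref{eq-scale}. Monotonicity and subadditivity give
\[
a_j\le2^{jd}C_z(F\cap B_j)\le\sum_{i=0}^\infty2^{-id}a_{j+i}\lesssim\sup_{i\ge0}2^{-id/2}a_{j+i}\le\biggl(\sum_{i=0}^\infty2^{-i\ga/2}a_{j+i}^q\biggr)^{1/q}.
\]
Now raise this to the power $q$ and sum over $j$.
\end{proof}

We turn to the choice of the sets $H_j$. Fix an admissible pair $(\phi,A)$ with $\phi>0$, and let
\[
Z=\{z\in X:d\ge\phi(p)\}\supset X\setm X(\phi,A).
\]

\begin{deff}
A \emph{block} is a quintuple $(\delta,b,b^*,\al,\be)$ of real numbers such that
\[
1<b\le b^*,\qquad 0<\delta<n,\qquad\delta\le\phi(b)\qquad\text{and}\qquad0<\al<\be.
\]
It is \emph{strict} if $b<b^*$. Its \emph{core} $D$ and \emph{shadow} $S$ are
\[
D=\{z\in X:0<d\le\delta,\ p\le b,\ \ga\le\al\}
\quad\text{and}\quad
S=\{z\in Z:p\le b^*,\ \ga<\be\}.
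\]
\end{deff}

Each block will give rise to a run of Cantor sets whose contribution to the Wiener sum is large on $D$ and small on $Z\setm S$. On $S$ we have no useful bound, so the following covering lemma is the key step.

\begin{lem}\label{lem-cover}
There is a sequence of blocks, with cores $D_m$ and shadows $S_m$, such that:
\begin{enumerate}
\item\label{k-a} if $d$ and $p$ are rational and $0<d<\phi(p)$, then $(d,p)\in D_m$ for infinitely many $m$,
\item\label{k-b} if $p\in A\cap J$, then $(\phi(p),p)\in D_m$ for infinitely many $m$,
\item\label{k-c} if $z\in X\setm X(\phi,A)$, then $z\in S_m$ for only finitely many $m$.
\end{enumerate}
If $A$ is a $G_\delta$ set, then all the blocks can be chosen strict.
\end{lem}

\begin{proof}
The sequence will be an enumeration of two countable indexed families of blocks.

For rational $\delta$ and $b$ with $0<\delta<\phi(b)$, let $\al=\delta/(b-1)<\psi(b)$, and choose $b^*>b$ so that $\be:=\psi(b^*)>\al$. The core of this block contains $(\delta,b)$. Its shadow is empty, since $z\in Z$ and $p\le b^*$ imply that $\ga\ge\psi(p)\ge\be$. The first family consists of these blocks, each repeated infinitely often. This ensures \ref{k-a}.

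Replacing $A$ by $A\cap J$ preserves $X(\phi,A)$, admissibility and the $G_\delta$ property. We may thus write $A=\bigcap_{N=1}^\infty U_N$, where $J\supset U_1\supset U_2\supset\cdots$ are left-open, and open if $A$ is a $G_\delta$ set. The connected components of $U_N$ are nondegenerate intervals, so there are countably many of them.

Fix $N$ and a component $V$ of $U_N$ which meets $A$. Let $c=\inf V$, and put $\tau=\psi(c)$ if $c>1$ and $\tau=\infty$ if $c=1$. If $c>1$, then $c\notin U_N$, as $U_N$ is left-open. Hence $c\notin A$, and (A1) and (A2) show that $\psi<\tau$ on $A\cap V$. The latter is trivially true if $c=1$. Note also that $\psi(p)<\tau$ implies $p>c$. Consequently
\[
Y:=\{p>1:\psi(p)<\tau\text{ and }p\le\tilde p\text{ for some }\tilde p\in A\cap V\}
\]
is an interval with $A\cap V\subset Y\subset V$. It has no smallest element, because $\psi$ is continuous.

Let $\II=\{0,-1,-2,\dots\}$ if $Y$ has a largest element, and $\II=\mathbf Z$ otherwise. Choose a strictly increasing sequence $(b_i)_{i\in\II}$ such that
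\[
Y=\bigcup_{i\in\II}[b_{i-1},b_i]\quad\text{and}\quad\psi(b_{i-1})-\psi(b_i)<\frac1N.
\]
Let $b_i^*=b_{i+1}$ when $i+1\in\II$. If $\II\ne\mathbf Z$, choose $b_0^*\in V$ with $b_0^*\ge b_0$ and $\psi(b_0)-\psi(b_0^*)<1/N$; when $V$ is open we take $b_0^*>b_0$. Finally, let
\[
\delta_i=\phi(b_i),\quad\al_i=\psi(b_{i-1})\quad\text{and choose}\quad
\al_i<\be_i<\min\{\tau,\al_i+2^{-|i|}/N\}.
\]
The second family consists of the blocks $(\delta_i,b_i,b_i^*,\al_i,\be_i)$, indexed by all triples $(N,V,i)$.

Let $p\in A$. For each $N$ there are $V$ and $i$ with $b_{i-1}\le p\le b_i$. Then $\phi(p)\le\delta_i$ and $\psi(p)\le\al_i$, so $(\phi(p),p)$ lies in the core of this block. This proves \ref{k-b}.

To prove \ref{k-c}, fix $z\in X\setm X(\phi,A)$. If $z$ lies in the shadow of the block $(N,V,i)$, then $\psi(p)\le\ga<\be_i<\tau$ and $p\le b_i^*\in V$. Therefore
\begin{equation}\label{eq-shadow}
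p\in V\subset U_N\quad\text{and}\quad0\le\ga-\psi(p)<\be_i-\psi(b_i^*)<\frac3N.
\end{equation}
If this happened for infinitely many $N$, we would get $p\in A$ and $d=\phi(p)$, contrary to the choice of $z$. So only finitely many $N$ occur, and by \eqref{eq-shadow} each of them occurs with only one $V$.

Suppose that, for some $N$ and $V$, infinitely many $i$ occur. For one of them $b_i^*=b_{i+1}\in Y$, and as $p\le b_i^*$ and $\psi(p)<\tau$, we see that $p\in Y$. Since $b_i^*\to\inf Y<p$ as $i\to-\infty$, the indices that occur are bounded from below, and hence unbounded from above. It follows that
\[
\ga\le\lim_{i\to\infty}\be_i=\inf_Y\psi.
\]
Choose $\tilde p\in A\cap V\subset Y$ with $\tilde p\ge p$. Then
\[
\psi(p)\le\ga\le\psi(\tilde p)\le\psi(p).
\]
Thus $d=\phi(p)$, and $p\in A$ by (A2). This again contradicts the choice of $z$.
\end{proof}

\begin{prop}\label{prop-suff}
For every admissible pair $(\phi,A)$ there is a set $F$ as in \eqref{eq-F}, with each $H_j$ a Cantor set or a point, such that $\TT(F,0)=X(\phi,A)$. If $A$ is a $G_\delta$ set, then the sets $H_j$ can instead be chosen simple.
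\end{prop}

\begin{proof}
We prove both statements together, and refer to the second one as the smooth version.

\emph{Case 1: $\phi>0$.}
Let $(\delta_m,b_m,b_m^*,\al_m,\be_m)$, $m=1,2,\dots$, be the blocks from Lemma~\ref{lem-cover}, chosen strict in the smooth version. Let $z_m=(\delta_m,b_m)$ and $K_m=K(z_m)$. By Lemma~\ref{lem-comp}\ref{c-c},
\begin{equation}\label{eq-lower}
w_z(K_m)\ge c_m^q\quad\text{for }z\in D_m,\quad\text{where }
c_m:=\tfrac12\bigl(\tfrac12w_{z_m}(K_m)\bigr)^{b_m-1}\in\bigl(0,\tfrac12\bigr].
\end{equation}
If $z\in Z$ and $p>b_m$, then $d\ge\phi(p)\ge\phi(b_m)\ge\delta_m$. So by Lemma~\ref{lem-Cantor},
\begin{equation}\label{eq-zero}
w_z(K_m)=0\quad\text{for }z\in Z\text{ with }p>b_m.
\end{equation}
Let $\sigma_m=\frac12(\al_m+\be_m)$, and choose positive integers $k_m$ and $M_m$ such that
\begin{equation}\label{eq-km}
2^{-k_m(\be_m-\al_m)/2}\le c_m^m\le2^{-m}
\quad\text{and}\quad
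2^{k_m\sigma_m}\le M_m\le2^{k_m\sigma_m+1}.
\end{equation}

For the first statement, put $\widetilde K_m=K_m$. In the smooth version, write the relatively closed set $Z\subset X$ as the union of compact sets $Z_1\subset Z_2\subset\cdots$. Since $b_m^*>b_m$, Lemma~\ref{lem-fat} and \eqref{eq-zero} provide simple sets $\widetilde K_m$ with $K_m\subset\widetilde K_m\subset B(0,\frac18)$ and
\begin{equation}\label{eq-small}
w_z(\widetilde K_m)\le2^{-m}/M_m\quad\text{for }z\in Z_m\text{ with }p\ge b_m^*.
\end{equation}

Let the sequence $(H_j)$ consist of $M_1$ copies of $2^{-k_1}\widetilde K_1$, followed by $M_2$ copies of $2^{-k_2}\widetilde K_2$, and so on. By Lemma~\ref{lem-place} and \eqref{eq-scale}, a point $z$ with $d>0$ belongs to $\TT(F,0)$ if and only if
\[
\sum_{m=1}^\infty f_m(z)=\infty,\quad\text{where }f_m(z):=M_m2^{-k_m\ga}w_z(\widetilde K_m)<\infty.
\]

If $z\in D_m$ and $m\ge q$, then \eqref{eq-lower} and \eqref{eq-km} give
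\[
f_m(z)\ge2^{k_m(\sigma_m-\al_m)}c_m^q\ge c_m^{q-m}\ge1.
\]
Hence $\TT(F,0)$ contains the points in Lemma~\ref{lem-cover}\ref{k-a} and \ref{k-b}. If $0\le d<\phi(p)$, then by continuity there are rational $p'<p$ and $d'$ with $d<d'<\phi(p')$. Then $z\preceq z'\in\TT(F,0)$, and so $z\in\TT(F,0)$ by Proposition~\ref{prop-nec}. Thus $X(\phi,A)\subset\TT(F,0)$.

Conversely, let $z\in X\setm X(\phi,A)$. Then $z\in Z$ and $d>0$. For all large $m$ we have $z\notin S_m$, that is, $\ga\ge\be_m$ or $p>b_m^*$; in the smooth version also $z\in Z_m$. If $\ga\ge\be_m$, then
\[
f_m(z)\le2^{1-k_m(\be_m-\sigma_m)}\le2^{1-m},
\]
by \eqref{eq-km}. If $p>b_m^*$, then $f_m(z)\le2^{-m}$, by \eqref{eq-zero} or \eqref{eq-small}. The series therefore converges and $z\notin\TT(F,0)$.

\emph{Case 2: $\phi\equiv0$.}
Now $X(\phi,A)=\{0\}\times A$, and $A$ is an initial segment of $(1,\infty)$, by (A2). If $A=\emptyset$, let $K_j=\{0\}$ for all $j$. Otherwise, choose a countable set $A_0\subset A$ such that every element of $A$ is less than or equal to some element of $A_0$. Let $(K_j)$ list the sets $K((0,b))$, $b\in A_0$, each of them infinitely often. In either case $w_z(K_j)=0$ for all $j$ and all $z\notin\{0\}\times A$.

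Write $X\setm(\{0\}\times A)$ as the union of compact sets $Q_1\subset Q_2\subset\cdots$. Let $H_j=K_j$ or, in the smooth version, let $H_j\supset K_j$ be given by Lemma~\ref{lem-fat}, so that
\[
w_z(H_j)\le2^{-j^2}\quad\text{for }z\in Q_j.
\]
If $z\notin\{0\}\times A$, then \eqref{eq-w} and \eqref{eq-scale} give, for large $j$,
\[
C_z(F\cap B_j)\le\sum_{i=j}^\infty C_z(F_i)\lesssim\sum_{i=j}^\infty2^{-i^2/q}\lesssim2^{-j^2/q},
\]
so $F$ is $z$-thin at $0$. If $z\in\{0\}\times A$, then there is $a>0$ such that $w_z(H_j)\ge a$ for infinitely many $j$. For these $j$, \eqref{eq-scale} shows that $w_z(F\cap B_j)\ge w_z(F_j)\ge1/(j+1/a)$. By \eqref{eq-Olivier}, $F$ is $z$-thick at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Necessity was shown in Section~\ref{sect-nec}. Given an admissible pair, let $F$ be as in Proposition~\ref{prop-suff} and $\Om=B(0,1)\setm F$. Then $0\in\bdy\Om$, since $\Om$ contains all the spheres $\bdy B_j$. Theorem~\ref{thm-Wiener} now gives $\RR(\Om,0)=R(\phi,A)$.
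\end{proof}

\begin{remark}
If $n\ge2$, then $\Om$ is connected. Indeed, in the first version $F$ is compact and totally disconnected, and such sets do not separate a ball. In the smooth version, a path in $B(0,1)\setm\{0\}$ meets only finitely many of the disjoint convex bodies and can be led around them.

Propositions~\ref{prop-nec} and~\ref{prop-suff} do not require $s\le1$. They thus classify the sets $\TT(E,x)$, for Borel sets $E$, in the full range $0<sp\le n$ of Bessel capacities.
\end{remark}

\section{Proof of Theorem~\ref{thm-smooth}}\label{sect-smooth}

We need the fine continuity of Bessel potentials, see \cite[Proposition~6.1.2 and Theorem~6.4.5]{AH}: if $0\le f\in L^p(\Rn)$ and $u=G_s*f$, then all $y$ outside a set of zero $C_z$-capacity satisfy $u(y)<\infty$ and
\begin{equation}\label{eq-fine}
\{x:|u(x)-u(y)|\ge\eps\}\text{ is $z$-thin at $y$ for every }\eps>0.
\end{equation}

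\begin{prop}\label{prop-Gdelta}
Let $E$ be a Borel set and $x_0\in\Rn$. If $\TT(E,y)=X$ for all $y\in E\setm\{x_0\}$, then $\TT(E,x_0)$ is a $G_\delta$ subset of $X$.
\end{prop}

\begin{proof}
Let $E_j=E\cap B(x_0,2^{-j})$. As the ball is open, $\TT(E_j,y)=X$ for all $y\in E_j\setm\{x_0\}$. Fix $0<t<n$. We claim that
\begin{equation}\label{eq-wt}
w_z(E_j)\simeq w_z^t(E_j):=\sup_{\mu\in\MM_t(E_j)}\frac1{\EE_z(\mu)}\quad\text{if }d<t.
\end{equation}
Only the inequality $\lesssim$ needs a proof. If $\MM_t(E_j)=\emptyset$, then $C_{(t,p)}(E_j)=0$ by Lemma~\ref{lem-trunc}. Then $E_j$ is nowhere $(t,p)$-thick, so $E_j\subset\{x_0\}$ and both sides vanish.

Assume that $\MM_t(E_j)\ne\emptyset$. Its elements satisfy $1\le\EE_z(\mu)<\infty$, since $d<t$. So by \eqref{eq-Wolff},
\[
0<\lambda:=\inf_{\mu\in\MM_t(E_j)}\|G_s*\mu\|_{L^{1+q}(\Rn)}<\infty
\quad\text{and}\quad\lambda^{-1-q}\simeq w_z^t(E_j).
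\]
The convex set $\{G_s*\mu:\mu\in\MM_t(E_j)\}$ is disjoint from the open ball in $L^{1+q}(\Rn)$ with centre $0$ and radius $\lambda$. The Hahn--Banach theorem gives $f$ with $\|f\|_{L^p(\Rn)}=1$ and $\int(G_s*\mu)f\,dx\ge\lambda$ for all $\mu\in\MM_t(E_j)$. We may replace $f$ by $|f|$. With $u=G_s*f$, Fubini's theorem then shows that
\[
\int u\,d\mu\ge\lambda\quad\text{for all }\mu\in\MM_t(E_j).
\]
Hence the Borel set $E'=\{x\in E_j:u(x)<\lambda\}$ has $\MM_t(E')=\emptyset$, and $C_{(t,p)}(E')=0$ by Lemma~\ref{lem-trunc}.

Let $y\in E'\setm\{x_0\}$. By subadditivity, $E_j\setm E'$ is $(t,p)$-thick at $y$, and thus $z$-thick at $y$ by Proposition~\ref{prop-nec}. Since $u\ge\lambda>u(y)$ on $E_j\setm E'$, property \eqref{eq-fine} fails at $y$. Therefore $C_z(E')=0$ and
\[
C_z(E_j)=C_z(E_j\setm E')\le\|f/\lambda\|_{L^p(\Rn)}^p=\lambda^{-p}.
\]
Raising this to the power $q$ and using \eqref{eq-w} proves \eqref{eq-wt}.

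If $\mu(B(x,r))\le Mr^t$ for all $x$ and $r$, then the $k$th term of $\EE_z(\mu)$ is continuous in $z$ and at most $M^q2^{-k(t-d)q}$. Hence $z\mapsto\EE_z(\mu)$ is continuous on $X^t:=\{z\in X:d<t\}$. It follows that $z\mapsto\sum_j2^{j\ga}w_z^t(E_j)$ is lower semicontinuous on $X^t$. By \eqref{eq-wt}, it is finite precisely on $X^t\setm\TT(E,x_0)$, which is thus an $F_\sigma$ subset of $X^t$, and so of $X$. Taking the union over rational $t$ shows that $X\setm\TT(E,x_0)$ is an $F_\sigma$ set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-smooth}]
\ref{s-a}$\Rightarrow$\ref{s-b}
Let $y\in\bdy\Om\setm\{x_0\}$. For large $j$, the set $B(y,2^{-j})\setm\Om$ contains a ball of radius $2^{-j-2}$. By \eqref{eq-scale}, $\Rn\setm\Om$ is $z$-thick at $y$ whenever $d>0$, and then for all $z\in X$ by Proposition~\ref{prop-nec}. Now use Theorem~\ref{thm-Wiener}.

\ref{s-b}$\Rightarrow$\ref{s-c}
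Let $E=\Rn\setm\Om$ and $y\in E\setm\{x_0\}$. Then $\TT(E,y)$ contains all $z$ with $d>n-1$. For $y\in\bdy\Om$ this follows from Theorem~\ref{thm-Wiener}, since such $z$ lie in $X_1$, and for interior points of $E$ from \eqref{eq-scale}. As $\TT(E,y)$ is hereditary, it equals $X$. By Proposition~\ref{prop-Gdelta} and Theorem~\ref{thm-Wiener}, $R$ is the union of a $G_\delta$ set and the nonempty relatively open set $\{(s,p)\in P:sp>n\}$. It is closed under forcing by definition.

\ref{s-c}$\Rightarrow$\ref{s-d}
Being nonempty, $R$ contains all pairs with $sp>n$. Let $R_1\subset X_1$ correspond to the rest of $R$, and consider the hereditary set
\[
\TT=\{z\in X:z\preceq z_1\text{ for some }z_1\in R_1\}.
\]
If $z\preceq z_1$ in $X_1$, then $z_1$ forces $z$, by Proposition~\ref{prop-nec} and Theorem~\ref{thm-Wiener}. Hence $\TT\cap X_1=R_1$. Lemma~\ref{lem-hered} gives $\TT=X(\phi,A)$, and so $R=R(\phi,A)$, where (A1) and (A2) hold and $A\subset J$. It remains to show that $A$ is a $G_\delta$ set.

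The set $L=\{p:\phi(p)<n-p\}$ is an open initial segment of $(1,\infty)$. The set $A\setm L$ is the preimage of $R_1$ under the continuous map $p\mapsto(\phi(p),p)$ from $J\setm L$ to $X_1$, so it is a $G_\delta$ set. Next, let $p\in L$. Every $z_1\in R_1$ satisfies $n-p_1\le d_1\le\phi(p_1)$, whence $p_1\notin L$ and $p_1>p$. By \eqref{eq-order}, $(d,p)\in\TT$ if and only if $\ga\le\ga_1$ for some $z_1\in R_1$. Thus $p\in A$ if and only if $\{\ga_1:z_1\in R_1\}$ has a largest element. This condition does not depend on $p\in L$, so $A\cap L$ is either $L$ or empty.

\ref{s-d}$\Rightarrow$\ref{s-a}
Take $\Om=B(0,1)\setm F$ and $x_0=0$, with $F$ from the smooth version of Proposition~\ref{prop-suff}.
\end{proof}

\section{Corollaries~\ref{cor-many} and~\ref{cor-hyp} and the admissibility conditions}\label{sect-cor}

The class of left $G_\delta$ sets contains all open and all relatively closed subsets of $(1,\infty)$, and it is stable under finite unions and countable intersections. This carries over to the sets $R(\phi,A)$.

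\begin{lem}\label{lem-lattice}
The sets $R(\phi,A)$ with $(\phi,A)$ admissible form a class which is stable under finite unions and countable intersections. The same is true if $A$ is required to be a $G_\delta$ set.
\end{lem}

\begin{proof}
Let $(\phi_i,A_i)$ be admissible. A finite union of the sets $R(\phi_i,A_i)$ equals $R(\phi,A)$ with
\[
\phi=\max_i\phi_i\quad\text{and}\quad A=\bigcup_i\bigl(A_i\cap\{\phi_i=\phi\}\bigr),
\]
while a countable intersection equals $R(\phi,A)$ with
\[
\phi=\inf_i\phi_i\quad\text{and}\quad A=\bigcap_i\bigl(A_i\cup\{\phi_i>\phi\}\bigr).
\]
In both cases (A1) is clear. So $\phi$ is continuous, and $A$ inherits (A3) and the $G_\delta$ property.

For (A2), let $p\in A$, $p'<p$ and $\psi(p')=\psi(p)$. In the first case, choose $i$ with $p\in A_i$ and $\psi_i(p)=\psi(p)$. Then $\psi_i(p)\le\psi_i(p')\le\psi(p')=\psi_i(p)$, so $p'\in A_i\cap\{\phi_i=\phi\}$. In the second case, consider any $i$ with $\psi_i(p')=\psi(p')$. Then $\psi(p)\le\psi_i(p)\le\psi_i(p')=\psi(p)$, so $p\in A_i$ and hence $p'\in A_i$. In both cases $p'\in A$.
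\end{proof}

For $z_0\in X$, let
\[
\phi^-(p)=\min\{d_0,\ga_0(p-1)\}\quad\text{and}\quad\phi^+(p)=\min\bigl\{n,\max\{d_0,\ga_0(p-1)\}\bigr\}.
\]
These functions satisfy (A1), and initial segments of $(1,\infty)$ are $G_\delta$ sets satisfying (A2). Directly from \eqref{eq-order},
\begin{equation}\label{eq-extremal}
\{z:z\preceq z_0\}=X(\phi^-,(1,p_0])
\quad\text{and}\quad
\{z:z_0\not\preceq z\}=X(\phi^+,(1,p_0)).
\end{equation}
By Proposition~\ref{prop-nec}, Theorem~\ref{thm-main} and the first identity, a pair $z_0\in X_1$ forces exactly the pairs with $sp>n$ and the pairs $z\preceq z_0$. The set $R(0,\emptyset)$ shows that a pair with $sp>n$ forces only pairs of the same kind. This is Theorem~\ref{thm-BBK}.

\begin{proof}[Proof of Corollary~\ref{cor-many}]
Necessity is obvious. Assume that no pair in $P_1$ forces a pair in $P_2$; in particular $P_2\subset X_1$. If $P_1$ is finite, let $R$ be the union of $R(0,\emptyset)$ and the sets $R(\phi^-,(1,p_0])$ for $z_0\in P_1\cap X_1$. If $P_2$ is countable, let $R$ be the intersection of the sets $R(\phi^+,(1,p_0))$ for $z_0\in P_2$. In both cases $P_1\subset R$ and $P_2\cap R=\emptyset$, by \eqref{eq-extremal}. Lemma~\ref{lem-lattice} and Theorem~\ref{thm-smooth} provide the required open set.
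\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-hyp}]
If $\RR(\Om,x_0)=R(\phi,A)$, then \eqref{eq-trace} is the left $G_\delta$ set
\[
I\cap\bigl(\{\phi>n-\theta\}\cup(A\cap\{\phi=n-\theta\})\bigr).
\]
Conversely, let $A\subset I$ be a left $G_\delta$ set and $\phi\equiv n-\theta$. Then $\psi$ is strictly decreasing, so $(\phi,A)$ is admissible, and Theorem~\ref{thm-main} gives a point for which \eqref{eq-trace} equals $A$.

Finally, let $A=\bigcap_NU_N$ be dense in $I$, with $U_N\subset I$ left-open. The interior of a left-open set is dense in that set, so the interior of each $U_N$ is dense in $I$. By Baire's theorem, the intersection of these interiors is a dense $G_\delta$ subset of $I$, and it is contained in $A$.
\end{proof}

We finish with some comments on (A1)--(A3). The function $\phi$ describes the critical smoothness: $x_0$ is regular for $s>(n-\phi(p))/p$ and irregular for $s<(n-\phi(p))/p$. By \eqref{eq-phi-cont} this threshold is locally Lipschitz in $p$. Every concave function $\phi:(1,\infty)\to[0,n]$ satisfies (A1) and thus occurs. Among the functions satisfying (A1) with $\phi(p_0)=d_0$, the smallest is $\phi^-$ and the largest is $\phi^+$.

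Conditions (A1) and (A2) express the pairwise implications, while (A3) does not follow from them. Indeed, take $\phi\equiv n-\theta$ with $0<\theta<n$, and let $A$ consist of the rational numbers in $I$. Then (A1) and (A2) hold, but $R(\phi,A)$ does not occur, by Corollary~\ref{cor-hyp}. It is the union of the sets $R(\phi,\{p\})$, $p\in A$, so Lemma~\ref{lem-lattice} fails for countable unions. With the irrational numbers in place of the rational ones, $R(\phi,A)$ occurs even for a set $\Om$ which is smooth away from $x_0$.

Lastly, the classes in Theorems~\ref{thm-main} and~\ref{thm-smooth} are different. Let $(a_i,b_i)$ be the gaps of the middle-third Cantor set $\Gamma\subset[n+1,n+2]$, and let $A=\bigcup_i(a_i,b_i]$ and $\phi\equiv n/2$. Then $A$ is left-open. It is not a $G_\delta$ set, because $A\cap\Gamma$ is countable and dense in $\Gamma$. So $R(\phi,A)$ is of the form $\RR(\Om,x_0)$, but is not a $G_\delta$ set. Every $\Om$ realizing it has further boundary points which are irregular for some exponents.

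\end{document}
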